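\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\E{\mathbb E}\def\Q{\mathbb Q}
\def\Sc{\mathbb S}\def\I{\mathcal I}\def\X{\mathcal X}\def\G{\mathcal G}
\def\eps{\varepsilon}\def\We{W_{\rm esc}}\def\Ent{\operatorname{Ent}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }}

\title{Poisson statistics and localization of spontaneous action potentials in a stochastic compartmental model of electrophysiology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random gating of ion channels makes a resting axon fire without a stimulus. Austin conjectured in 2008 that, when the channels are many and small, these spontaneous action potentials form a Poisson process in space and time. They occur after exponentially long waiting times, which laws of large numbers and central limit theorems do not reach.

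We prove the Poisson law for the compartmental model of Fan, McGinnis and Mori, a ring of $n$ compartments with discrete channels of Hodgkin--Huxley type. If time is counted while the axon is at rest, the only dynamical hypothesis is linear stability of the rest state. Under an all-or-none condition on the threshold, the law holds in real time, and the firing rate is $e^{-nW+o(n)}$ for a constant $W$ given by a variational problem.

Under the same condition we show that the placement of the channels decides where the axon fires. With evenly spaced channels the firing sites are uniformly distributed. With channels placed independently at the same densities, the logarithm of the rate shifts by order $\sqrt n$, and asymptotically all action potentials start at one point, which we identify in terms of the placement. The proof uses a large deviation estimate with error $O(n^{0.46})$ in the exponent. It requires neither reversibility nor uniqueness of the optimal path.
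\end{abstract}

\noindent{\bf Keywords:} Hodgkin--Huxley model, stochastic ion channels, piecewise-deterministic Markov process, large deviations, metastability, quenched disorder

\section{Introduction}
\subsection{Model derivation}

In the cable equations of Hodgkin and Huxley, an unstimulated axon at rest stays at rest forever. A real axon has finitely many ion channels, and occasionally enough of them open together to start an action potential. The simulations of Chow and White (1996) and Faisal et al.\ (2005) indicate that this becomes frequent in small membranes and limits how thin a useful axon can be. This paper asks when, where and how often it happens.

Consider first channels with one gate, present at density $\rho$. The voltage $v$ and the density $z$ of open channels satisfy
\begin{equation}\label{toy}
\partial_tv=D\Delta v+z(1-v)-g_Lv,\qquad \partial_tz=\alpha(v)(\rho-z)-\beta(v)z .
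\end{equation}
Fan et al.\ (2025) replace this system by $n$ compartments of length $h$, with
\[
\dot V^{(k)}=D\,\frac{V^{(k+1)}-2V^{(k)}+V^{(k-1)}}{h^2}+Z^{(k)}(1-V^{(k)})-g_LV^{(k)} .
\]
If compartment $k$ contains a channel, then $Z^{(k)}\in\{0,1\}$ opens at rate $\alpha(V^{(k)})$ and closes at rate $\beta(V^{(k)})$. Otherwise $Z^{(k)}=0$. There are two kinds of randomness: the gating, and the choice of occupied compartments, which is frozen in time.

On bounded time intervals both kinds average out. Fan et al.\ (2025) prove almost sure convergence to the PDE with an error bound, and propose their model for studying gating noise together with uneven channel distributions. For related models, Austin (2008) proved a law of large numbers and Riedler et al.\ (2012) a central limit theorem. At the end of his paper, Austin conjectured that after time is sped up, spontaneous action potentials are approximately a Poisson point process in space and time.

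Earlier analysis of these rare events mostly concerns membranes without spatial extent. Pakdaman et al.\ (2010) prove exponential upper bounds, Newby et al.\ (2013) and Newby (2014) use WKB expansions, and Barbet et al.\ (2024) prove a large deviation principle. Sauer and Stannat (2016) study spontaneous activity in a cable with additive Gaussian noise by simulation and linearization. Exit problems for reaction--diffusion systems with small Gaussian noise are treated by Salins and Spiliopoulos (2021). The closest work on frozen disorder concerns spin systems. Benois et al.\ (2011) prove quenched large deviations for a Kac model. Gaussian corrections of order $\sqrt n$ to an energy barrier are known for reversible mean-field models (Bovier et al., 2001; Bianchi et al., 2009; Bovier et al., 2022). Those models have an explicit Gibbs measure and no spatial variable. The axon is spatially extended and irreversible, and its invariant measure is unknown.

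This paper makes three contributions. First, Theorem \ref{T1} computes the logarithm of the probability of reaching a threshold, with an error much smaller than $\sqrt n$. Second, Theorem \ref{T2} proves the Poisson law conjectured by Austin, in the compartmental model, and gives the exponential order of the rate. Third, Theorem \ref{T3} shows that random placement, which is invisible in the limiting PDE, concentrates the firing at a single site.

Several ideas are borrowed. The exit estimates follow Freidlin and Wentzell (2012), and the action is the usual one for fluxes (Patterson and Renger, 2019). Deriving an exponential law from loss of memory goes back to Cassandro et al.\ (1984) and Martinelli et al.\ (1989), and our coupling is asymptotic in the sense of Hairer (2002). The covering argument behind Theorem \ref{T1} is in the spirit of Chatterjee and Dembo (2016) and Austin (2019).

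\subsection{A compartmental model with frozen channel types}

The axon is the circle $\Sc=\R/\Z$; another length is obtained by changing $D>0$. Put $h=1/n$ and $x_k=kh$. Each compartment has a \emph{type} $\sigma$ from a finite set, which says what channels it contains. Its configuration lies in a finite set $S_\sigma$. Let $S$ be the disjoint union of these sets and $(e_a)_{a\in S}$ the standard basis of $\R^S$.

\head{Stochastic models.}
Fix an \emph{arrangement} $(\sigma_0,\dots,\sigma_{n-1})$ of types. Write $Z^{(k)}=e_a$ when compartment $k$ is in configuration $a\in S_{\sigma_k}$. The model is
\begin{equation}\label{model}
\dot V^{(k)}=D\,\frac{V^{(k+1)}-2V^{(k)}+V^{(k-1)}}{h^2}+Z^{(k)}\cdot g(V^{(k)}),\qquad
Z^{(k)}:e_a\to e_b\ \text{ at rate }A_{ab}(V^{(k)}).
\end{equation}

\begin{assumption}\label{A1}
The functions $g_a$ and $A_{ab}$ are $C^2$ on an interval $K=[E_-,E_+]$.
\begin{itemize}
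\item[(i)] Each $A_{ab}$, $a\ne b$, is either identically zero or positive on $K$. In the second case $(a,b)$ is an \emph{edge}. Edges join configurations of the same type, and each $S_\sigma$ is strongly connected.
\item[(ii)] For all $a$, $g_a(E_-)\ge0\ge g_a(E_+)$ and $g_a'\le0$. For at least one type, called \emph{leaky}, $g'_a<0$ in every configuration.
\item[(iii)] Each type has a configuration $a^+_\sigma$ with $g_{a_\sigma^+}\ge g_a$ on $K$ for all $a\in S_\sigma$. Some edge $(a_0,b_0)$ has $g_{b_0}>g_{a_0}$ on $[E_-,E_+)$.
\end{itemize}
\end{assumption}

For a scalar or vector function $f$ on $\Sc$, let $\|f\|_-=\sup_I|\int_If|$, where $I$ runs over arcs. A \emph{state} is a pair $y=(v,z)$, where $z$ is a measurable map from $\Sc$ to the probability vectors on $S$, and $v:\Sc\to K$ satisfies
\begin{equation}\label{lip}
v(x+s)-v(x)\le C_0\,s(1-s)\quad(0\le s\le1),\qquad C_0=\max_{a,K}|g_a|/(2D).
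\end{equation}
The set $\X$ of states is compact for the metric $d(y,y')=\|v-v'\|_\infty+\|z-z'\|_-$. The \emph{medium} of a state is $\bar z=(\sum_{a\in S_\sigma}z_a)_\sigma$.

We interpolate $V$ linearly and extend $Z$ as a step function. Condition \eqref{lip} is preserved by the dynamics (Section \ref{ApV}), so $Y=(V,Z)$ is a process in $\X$. Its possible values for the given arrangement are called \emph{lattice states}. Their medium $\rho^n$ encodes the arrangement. The law $\P_y$ refers to the gating only, with the arrangement frozen.

\begin{assumption}\label{A2}
There is a constant vector $\rho$ with positive entries such that $\|\rho^n-\rho\|_-\to0$.
\end{assumption}

\head{PDE models.}
Let $\mathbf A(v)$ be the rate matrix, with zero row sums. The limiting system is
\begin{align}
\partial_tv&=D\Delta v+z\cdot g(v),\label{cable}\\
\partial_tz&=\mathbf A(v)^Tz.\label{gate}
\end{align}
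Let $\X_\rho$ be the set of states with medium $\rho$. Let $v_{\max}$ be the unique zero of $\sum_\sigma\rho_\sigma g_{a^+_\sigma}$. This is the highest voltage that the channels can sustain.

\begin{assumption}[Stable rest state]\label{A3}
There is a constant solution $y_*=(v_*,z_*)\in\X_\rho$ with the following property. Put $\gamma=-z_*\cdot g'(v_*)>0$, $\mathbf A_*=\mathbf A(v_*)$ and $\mathbf b=\mathbf A'(v_*)^Tz_*$. For each $k\in\Z$, all solutions of
\begin{equation}\label{modes}
\dot w=-(4\pi^2Dk^2+\gamma)w+g(v_*)\cdot\zeta,\qquad\dot\zeta=\mathbf A_*^T\zeta+\mathbf bw,\qquad\bar\zeta=0,
\end{equation}
decay exponentially.
\end{assumption}

We write $B_r$ for the closed ball of radius $r$ about $y_*$ in $\X$, and $\mathcal B\subset\X_\rho$ for the basin of attraction of $y_*$.

\subsection{Examples}

\begin{example}[Hodgkin--Huxley model]
Suppose every compartment has a sodium, a potassium and a leak channel. There is one type, $S$ lists the positions of the eight gates, and $K=[E_{\rm K},E_{\rm Na}]$. In $a^+$ the sodium channel is open and the potassium channel is closed. The edge $(a_0,b_0)$ opens the last sodium gate. Assumption \ref{A1} holds, and Assumption \ref{A3} is linear stability of the resting axon.
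\end{example}

\begin{example}[Mutually exclusive channels]\label{Ex2}
Suppose each compartment has a sodium channel, a potassium channel, a leak channel, or nothing. There are four types, and Assumption \ref{A1} holds in the same way.
\end{example}

\begin{example}[One gate]\label{Ex3}
For \eqref{toy} with $\rho<1$ the types are ``occupied'' and ``empty'', and $K=[0,1]$. Let $g_L>0$, let $\alpha$ be increasing and $\beta$ decreasing, and put
\[
F(v)=\rho\,\frac{\alpha(v)}{\alpha(v)+\beta(v)}\,(1-v)-g_Lv .
\]
Let $v_*$ be the smallest zero of $F$, and suppose $F'(v_*)<0$. This is so for the rates simulated by Fan et al.\ (2025). Then \eqref{modes} is a planar system with negative trace and determinant $(\alpha+\beta)(4\pi^2Dk^2-F'(v_*))>0$, so Assumption \ref{A3} holds.

Suppose also that $F<0$ on $(v_*,\theta]$. Then every solution with $v\le\theta$ converges to rest. Indeed, the comparison principle gives $F(\limsup_t\max_xv)\ge0\ge F(\liminf_t\min_xv)$, so both limits equal $v_*$.
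\end{example}

\section{Spontaneous firing results}

\head{The action.}
A \emph{path} is a curve $y(t)=(v(t),z(t))$ in $\X$ together with locally integrable fluxes $j_{ab}(t,x)\ge0$, one for each edge, such that \eqref{cable} holds and $\partial_tz=\sum j_{ab}(e_b-e_a)$. Its \emph{action} is
\[
\I=\sum_{(a,b)}\iint\ell\big(j_{ab},z_aA_{ab}(v)\big)\,dx\,dt,\qquad\ell(j,q)=j\log(j/q)-j+q .
\]
Paths of zero action are the solutions of \eqref{cable}--\eqref{gate}. Fix a threshold $\theta<v_{\max}$. Let $U(y,T,x)$ be the infimum of $\I$ over paths on $[0,T]$ that start at $y$ and have $v(T,x)\ge\theta$.

\begin{theorem}\label{T1}
Suppose Assumptions \ref{A1} and \ref{A2} hold. There are constants $T_0$ and $C$ such that, for all large $n$,
\[
\big|\log\P_y\big(V^{(k)}(T)\ge\theta\big)+nU(y,T,x_k)\big|\le Cn^{0.46}
\]
for every lattice state $y$, every $k$ and every $T\in[T_0,(\log n)^3]$.
\end{theorem}

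For the remaining results Assumption \ref{A3} also holds, and $v_*<\theta<v_{\max}$. Let $\mathcal K_\Lambda$ be the closure of the set of endpoints of paths from $y_*$ with action at most $\Lambda$. The costs of firing and of escaping from the basin are
\[
W=\inf_TU(y_*,T,0),\qquad\We=\sup\{\Lambda:\mathcal K_\Lambda\subset\mathcal B\}.
\]
Some of our results assume that firing is the cheaper of the two:
\begin{equation}\label{E}
W<\We .
\end{equation}

\begin{lemma}\label{L1}
We have $0<W<\infty$ and $\We>0$. Condition \eqref{E} holds if $\theta$ is close enough to $v_*$. It also holds whenever the threshold is \emph{all-or-none}, meaning that every solution of \eqref{cable}--\eqref{gate} in $\X_\rho$ whose voltage never exceeds $\theta$ converges to rest.
\end{lemma}

In particular, \eqref{E} holds for every $\theta$ if the rest state attracts all solutions, and it holds in Example \ref{Ex3}.

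\head{Firing times and sites.}
Fix a sufficiently small $r>0$, and start from any lattice state in $B_r$. For instance, $V=v_*$ with independent channels in equilibrium gives such a state with probability tending to one.

Let $\tau_1$ be the first time at which $\max_kV^{(k)}=\theta$. Let $\tau_{i+1}$ be the first such time after the return to $B_r$ that follows $\tau_i$. The firing site $X_i$ is the place where the threshold is reached, with ties closer than $e^{-n}$ broken at random. Precisely, $X_i=x_k$ with probability proportional to $(V^{(k)}(\tau_i)-\theta+e^{-n})_+$.

An axon may have a second attractor, such as a circulating pulse, and be trapped there for a long time. We therefore also use the \emph{resting clock} $R(t)=\int_0^t\chi(Y_s)\,ds$. Here $\chi\in[0,1]$ is a Lipschitz function of $d(\cdot,y_*)$ that equals $1$ on $B_{r/2}$ and $0$ outside $B_r$. Put
\[
\lambda_n=1/\E R(\tau_1),\qquad\nu_n=\text{the law of }X_1 .
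\]

\begin{theorem}\label{T2}
Suppose Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold.
\begin{itemize}
\item[(i)] Along every subsequence on which $\nu_n$ has a weak limit $\nu$, the point process
\[
\sum_{i\ge1}\delta_{(\lambda_nR(\tau_i),\,X_i)}
\]
converges in law to the Poisson process on $\R_+\times\Sc$ with intensity $dt\,\nu(dx)$. If the arrangement is periodic with a period of $o(n)$ compartments, then $\nu_n$ converges to Lebesgue measure.
\item[(ii)] All limit points of $-n^{-1}\log\lambda_n$ lie in $[\min(W,\We),\,W]$.
\item[(iii)] Under \eqref{E}, $\lambda_n=e^{-nW+o(n)}$, and (i) holds with $\tau_i$ in place of $R(\tau_i)$.
\end{itemize}
\end{theorem}

\head{Optimal fluctuations.}
Given a path of finite action ending at time $T$, a point $x$ and a number $\mu\ge0$, define $m$, $p$ and $\psi$ successively by
\begin{align}
m&=\sum_{(a,b)}\frac{A'_{ab}(v)}{A_{ab}(v)}\big(j_{ab}-z_aA_{ab}(v)\big),\label{m}\\
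-\partial_tp&=D\Delta p+(z\cdot g'(v))\,p+m,& p(T)&=\mu\delta_x,\label{p}\\
-\partial_t\psi_a&=p\,g_a(v)+\sum_bA_{ab}(v)\big(e^{\psi_b-\psi_a}-1\big),&\psi(T)&=0.\label{psi}
\end{align}
Put $A^\psi_{ab}=A_{ab}(v)e^{\psi_b-\psi_a}$. The path, together with $\mu$, is an \emph{extremal at $x$} if
\[
\mu>0,\qquad v(T,x)=\theta,\qquad j_{ab}=z_aA^\psi_{ab}.
\]
An \emph{instanton} is an extremal on $(-\infty,0]$ that has action $W$ and tends to $y_*$ as $t\to-\infty$.

We show that under \eqref{E} instantons exist, and that each has a \emph{sensitivity profile}
\[
\phi_\sigma=\lim_{t\to-\infty}\psi_a(t,\cdot),\qquad a\in S_\sigma .
\]
The profiles of the instantons at $0$ form a compact set $\Phi$ of continuous functions. Define
\[
H_n(x)=\max_{\phi\in\Phi}\ \frac1{\sqrt n}\sum_{k=0}^{n-1}\Big(\phi_{\sigma_k}(x_k-x)-\sum_\sigma\rho_\sigma\phi_\sigma(x_k-x)\Big).
\]
Let $\xi$ be a vector white noise on $\Sc$ with covariance matrix $\operatorname{diag}(\rho)-\rho\rho^T$, and put $H(x)=\max_{\phi\in\Phi}\xi(\phi(\cdot-x))$.

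\begin{theorem}\label{T3}
Suppose Assumptions \ref{A1} and \ref{A3} and condition \eqref{E} hold.
\begin{itemize}
\item[(i)] If $\|\rho^n-\rho\|_-=O(1/n)$, then $\log\lambda_n=-nW+O(n^{0.46})$.
\item[(ii)] If the types $\sigma_k$ are independent with law $\rho$, then, in probability over the arrangement,
\[
\log\lambda_n=-nW+\sqrt n\,\max_xH_n(x)+o(\sqrt n).
\]
\item[(iii)] In the setting of (ii), suppose there are types $\sigma,\sigma'$ with $g_a(\theta)\ge g_{a'}(\theta)$ for all $a\in S_\sigma$ and $a'\in S_{\sigma'}$, with at least one strict inequality. Then $H$ almost surely has a unique maximizer $X_*$. It is uniform on $\Sc$, $\E H(X_*)>0$, and
\[
\Big(\frac{\log\lambda_n+nW}{\sqrt n},\ \nu_n\Big)\longrightarrow\big(H(X_*),\ \delta_{X_*}\big)\quad\text{in law}.
\]
If $x_n^*$ is any maximizer of $H_n$, then $\nu_n([x^*_n-\delta,x^*_n+\delta])\to1$ in probability for each $\delta>0$.
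\end{itemize}
\end{theorem}

The condition in (iii) holds in Example \ref{Ex2} for the sodium and empty types, and in Example \ref{Ex3}. Thus, in a typical axon with randomly placed channels, any fixed number of successive action potentials start at asymptotically the same place.

Here is the heuristic reason. An instanton recruits a positive fraction of all channels, and compartment $k$ contributes a factor of about $e^{\phi_{\sigma_k}(x_k-x)}$ to the rate of firing at $x$. The logarithm of the product varies with $x$ by order $\sqrt n$, so the best site dominates. This argument needs the exponent to precision $o(\sqrt n)$, which an ordinary large deviation principle does not supply. It also needs distinct sites to have distinct profiles. We prove this by showing that a profile has a corner exactly at its firing site.

\section{Proofs of the firing results}

Constants $C,c>0$ depend on the model, on $\theta$ (locally uniformly), and on any stated bound for the action. They do not depend on $n$, $T$ or the initial state. All media are constant in time and within $r_0$ of $\rho$ in $\|\cdot\|_-$, where $r_0$ is a small constant.

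We write $\langle\cdot,\cdot\rangle$ for the space-time pairing and $\nabla\psi$ for the collection of differences $\psi_b-\psi_a$ along edges. Let $\|\cdot\|_{1/2}$ be the H\"older norm of exponent $1/2$ in $(t,x)$, and let $\|\varphi\|_+=\|\varphi\|_\infty+\|\partial_x\varphi\|_{L^1}$. Integration by parts gives
\[
\|f\varphi\|_-\le C\|f\|_-\|\varphi\|_+ .
\]
Let $G_t$ be the kernel of $e^{t(D\Delta-\gamma)}$, and put $\G f(t)=\int_0^tG_{t-s}*f(s)\,ds$. For Theorem \ref{T1}, any $\gamma>0$ will do.

\head{Basic estimates.}
Call a potential $q$ \emph{dissipative} if $-C\le q\le-c\bar z_\sigma$ for the leaky type $\sigma$. Examples are $z\cdot g'(v)$ and the corresponding difference quotients. At times in $[1/2,1]$ the heat kernel on $\Sc$ is bounded below. By the Feynman--Kac formula, the propagator of $\partial_t-D\Delta-q$ is therefore positive and satisfies
\begin{equation}\label{contr}
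\|\text{propagator over time }t\|_{L^\infty\to L^\infty}\le Ce^{-ct}.
\end{equation}
The same holds on the lattice, whose heat kernel is at most $Ch(1+t^{-1/2})$, and at least $ch$ for $t\ge1/2$. The next lemma is proved in Section \ref{ApV}.

\begin{lemma}[Voltage estimates]\label{L2}
Let $v,v'$ solve \eqref{cable} with densities $z,z'$ and initial states in $\X$, and put $w=v'-v$. Suppose $\|z'(t)-z(t)\|_-\le\eps\le1$ outside a set of times of measure $\eps^3$. Let $u$ solve
\begin{equation}\label{lin}
\partial_tu=D\Delta u+(z\cdot g'(v))\,u+(z'-z)\cdot g(v),\qquad u(0)=0 .
\end{equation}
\begin{itemize}
\item[(i)] $\|w(t)\|_\infty\le C(e^{-ct}\|w(0)\|_\infty+\eps)$ and $\|w(t)\|_+\le C(1+t^{-1/2})(\|w(0)\|_\infty+\eps^{1/2})$.
\item[(ii)] $\|v\|_{1/2}\le C$ and $\|u\|_\infty\le C\eps$. If $w(0)=0$, then $\|w\|_{1/2}\le C\eps$ and $\|w-u\|_\infty\le C\eps^{4/3}$.
\item[(iii)] The lattice voltage $V$ differs by at most $Ch\log n$ from the solution of \eqref{cable} with density $Z$ and the same initial voltage.
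\end{itemize}
\end{lemma}

\begin{lemma}[Properties of the action]\label{L3}\leavevmode
\begin{itemize}
\item[(i)] On a unit time interval carrying action $\I$, we have $\sum\iint|j_{ab}-z_aA_{ab}(v)|\le C(\I^{1/2}+\I)$.
\item[(ii)] Paths on $[0,T]$ with bounded action have a subsequence converging uniformly in $d$ to a path. The fluxes converge weakly, and the action is lower semicontinuous.
\item[(iii)] Let $\P^0$ be the law of a single chain with rates $A_{ab}(v(t))$, for a given function $v$. Let $\Q^0$ be a law on its trajectories with the same initial distribution, with mean occupations $z$ and mean fluxes $j$. Then $\sum\int\ell(j_{ab},z_aA_{ab}(v))\,dt$ is at most the relative entropy $\Ent(\Q^0|\P^0)$.
\item[(iv)] Any two densities with the same medium can be joined in time $\delta$ at a cost of at most $C_\delta$ per unit length, whatever the voltage.
\end{itemize}
\end{lemma}

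\begin{proof}
Part (i) follows from $|j-q|\le C(\sqrt{q\ell(j,q)}+\ell(j,q))$. We also have
\begin{equation}\label{dual}
\ell(j,q)=\sup_{s\in\R}\{sj-q(e^s-1)\}.
\end{equation}
In (ii) the fluxes are uniformly integrable, so the densities are equicontinuous in $\|\cdot\|_-$. The voltages converge by Lemma \ref{L2}, and \eqref{dual} gives lower semicontinuity.

For (iii), let $\mathcal N_{ab}$ count jumps and let $s_{ab}(t)$ be bounded. The exponential of $\sum\big(\int s_{ab}\,d\mathcal N_{ab}-\int Z_aA_{ab}(e^{s_{ab}}-1)\,dt\big)$ has $\P^0$-mean one. Apply the entropy inequality and then \eqref{dual}.

For (iv), at each $x$ couple the two densities within each type, and join the coupled configurations by bridges of the chain at a fixed voltage. The relative entropy is at most $C_\delta$, so (iii) applies. Changing the voltage changes the cost by at most a constant times the duration plus the flux.
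\end{proof}

\head{The variational problem.}
Fix a path of finite action and $\mu\ge0$. The dual of \eqref{contr} bounds $\|p(t)\|_{L^1}$ by $C\mu e^{-c(T-t)}+C\int_t^Te^{-c(s-t)}\|m(s)\|_{L^1}ds$. Duhamel's formula with $G$ then gives, with $\kappa(t)=t^{-1/2}e^{-ct}$,
\begin{equation}\label{pb}
\|p(t)\|_+\le C\mu\,\kappa(T-t)+C\int_t^T\kappa(s-t)\|m(s)\|_{L^1}\,ds .
\end{equation}
Equation \eqref{psi} is linear in $e^\psi$. If $\omega$ is the chain with rates $A_{ab}(v(\cdot,x'))$ started from $a$ at time $t$, then
\begin{equation}\label{FK}
e^{\psi_a(t,x')}=\E\exp\int_t^Tp(s,x')\,g_{\omega(s)}(v(s,x'))\,ds .
\end{equation}
Thus $\psi$ exists and is bounded on bounded time intervals.

Let $\I^v(z',j')=\sum\iint\ell(j'_{ab},z'_aA_{ab}(v))$ be the action of another pair $(z',j')$ with the voltage frozen at $v$. It is convex. We have $\ell(j,q)=\ell(j,qe^s)+sj-q(e^s-1)$. Taking $s=\psi_b-\psi_a$ and integrating by parts in time gives
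\begin{equation}\label{I1}
\I^v(z',j')=\langle p,z'\cdot g(v)\rangle-\int\psi(0)\cdot z'(0)+\sum\iint\ell(j'_{ab},z'_aA^\psi_{ab}).
\end{equation}
If $\partial_tu=D\Delta u+(z\cdot g'(v))u+f$, then \eqref{p} gives
\begin{equation}\label{I2}
\mu\,u(T,x)+\langle m,u\rangle=\int p(0)u(0)+\langle p,f\rangle .
\end{equation}

\begin{lemma}[Minimizers]\label{L4}
There is $T_0\ge2$ such that the following hold for $T\ge T_0$.
\begin{itemize}
\item[(i)] The infimum $U(y,T,x)$ is attained, is at most $C$, and is $C$-Lipschitz in $\theta$.
\item[(ii)] A minimizer with positive action is an extremal. In particular it has $v(T,x)=\theta$.
\item[(iii)] An extremal with action at most $\Lambda$ satisfies $\mu+\|\nabla\psi\|_\infty+\|m\|_\infty\le C$ and
\[
\|p(t)\|_+\le C(1+(T-t)^{-1/2}),\qquad\|\psi(t)\|_+\le C(1+T-t).
\]
If its action on $[0,t_1]$ is at most $\eps\le1$, then $\|\nabla\psi(t)\|_\infty\le C(\eps^{1/2}+e^{-c(t_1-t)})$.
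\end{itemize}
\end{lemma}

\begin{proof}
Put $z^+=\sum_\sigma\bar z_\sigma e_{a^+_\sigma}$. By Lemma \ref{L2}(i), holding the density at $z^+$ for a time $T_0$ brings the voltage within $C(e^{-cT_0}+r_0)$ of $v_{\max}$, hence above $\theta+c$. Given a path, define its \emph{boost} as follows: at time $T-T_0$, steer to $z^+$ in a small fixed time $\delta$, and then stay there with zero flux. The boost of the PDE solution shows that $U\le C$. The infimum is attained by Lemma \ref{L3}(ii).

Fix a path with action $\I\le\Lambda$. For a pair $(z',j')$ with the same initial density and with $u$ as in \eqref{lin}, set
\[
F_1=\I^v(z',j')-\I-\langle m,u\rangle,\qquad F_2=u(T,x).
\]
Then $F_1$ is convex and $F_2$ is affine. Move a fraction $s$ of the way from $(z,j)$ to $(z',j')$. By Lemma \ref{L2}(ii), the action becomes at most $\I+sF_1+o(s)$, and $v(T,x)$ changes by $sF_2+o(s)$.

We claim that if $v(T,x)=\theta$, then the boost satisfies
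\begin{equation}\label{slater}
F_1\le C,\qquad F_2\ge c .
\end{equation}
The first bound follows from Lemma \ref{L3}(i) and (iv). For the second, suppose first that the switch to $z^+$ is instantaneous. Both $u$ and the true voltage increment solve linear equations with potentials in $[-C,0]$ and the same nonnegative source $(z^+-z)\cdot g(v)$. Hence $u(T,x)$ is at least $e^{-CT_0}$ times the true increment, which is at least $c$. Switching in time $\delta$ changes $u$ by $O(\delta)$. This proves \eqref{slater}.

It follows that the upper right derivative of $U$ in $\theta$ is at most $C$; it is zero if a minimizer has $v(T,x)>\theta$. Since $U$ is nondecreasing and lower semicontinuous in $\theta$, part (i) follows.

For a minimizer, no competitor has both $F_1<0$ and $F_2>0$. Separation of convex sets in the plane and \eqref{slater} give $\mu\ge0$ with $F_1\ge\mu F_2$ for all competitors. If $v(T,x)>\theta$, this holds with $\mu=0$. By \eqref{I1} and \eqref{I2},
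\begin{equation}\label{KKT}
F_1-\mu F_2=\sum\iint\ell(j'_{ab},z'_aA^\psi_{ab})-\sum\iint\ell(j_{ab},z_aA^\psi_{ab}).
\end{equation}
The competitor with $j'_{ab}=z'_aA^\psi_{ab}$ shows that $j_{ab}=z_aA^\psi_{ab}$. If $\mu=0$, Gronwall's inequality applied to \eqref{m}--\eqref{psi} gives $p=\psi=0$, so the action vanishes. This proves (ii).

For any extremal, \eqref{KKT} is nonnegative, so \eqref{slater} gives $\mu\le C$. By \eqref{pb} and Lemma \ref{L3}(i), the integral of $\|p\|_+$ over any unit interval is bounded. Transition probabilities within a type over unit time are bounded below. Hence \eqref{FK} gives $|\nabla\psi|\le C$. Then $|m|\le C$, and \eqref{pb} bounds $\|p(t)\|_+$. Differentiating \eqref{psi} gives
\begin{equation}\label{psix}
-\partial_t\partial_x\psi=\mathbf A^\psi\partial_x\psi+f,\qquad
f_a=g_a(v)\,\partial_xp+\Big(p\,g'_a(v)+\sum_bA'_{ab}(v)(e^{\psi_b-\psi_a}-1)\Big)\partial_xv .
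\end{equation}
Since $\mathbf A^\psi$ is a rate matrix, this bounds $\|\psi(t)\|_+$.

Finally, the sum in \eqref{psi} can be written as $\sum_b\tilde A_{ab}(\psi_b-\psi_a)$ with $c\le\tilde A_{ab}\le C$ on edges. The corresponding chain mixes exponentially, so $|\nabla\psi(t)|\le C\int_t^Te^{-c(s-t)}\|p(s)\|_\infty ds$. Insert \eqref{pb} and Lemma \ref{L3}(i) to obtain the last claim.
\end{proof}

A path from $y_*$ may wait there at no cost. So $U(y_*,T,0)$ decreases to $W$ as $T\to\infty$, and $W$ is also Lipschitz in $\theta$. The next lemma allows the medium to change.

\begin{lemma}[Change of initial state]\label{L5}
Consider an extremal at $x$ on $[0,T]$, $T\ge T_0$, with action $\I\le\Lambda$. Let $\tilde y=(\tilde v_0,\tilde z_0)$ be a state at distance $\delta\le cT^{-2}$ from $y(0)$. Then
\[
U(\tilde y,T,x)\le\I-\int\psi(0)\cdot(\tilde z_0-z(0))-\int p(0)(\tilde v_0-v(0))+CT^5\delta^{3/2}.
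\]
\end{lemma}

\begin{proof}
Let $z^0$ evolve from $\tilde z_0$ with the rates $A^\psi$. These rates have $\|\cdot\|_+$ norm at most $CT$, so their transition matrices have norm at most $CT^2$. Hence $\|z^0(t)-z(t)\|_-\le\eps:=CT^2\delta$.

Let $\sigma$ be the type of the edge $(a_0,b_0)$, and let $\varrho(x')$ be the density of that type in $\tilde y$. During $[T-1,T]$, add the flux $s\varrho$ along this edge and leave all other fluxes unchanged. On this interval $z^0_a\ge c\varrho$ for $a\in S_\sigma$. So for $|s|\le c$ we obtain a path $(\tilde v,\tilde z,\tilde j)$ from $\tilde y$, with $\sum\iint\ell(\tilde j_{ab},\tilde z_aA^\psi_{ab})\le Cs^2$.

The change in voltage caused by $s$ solves a linear equation with bounded potential and source $s(t-T+1)_+\varrho\,(g_{b_0}-g_{a_0})$. Here $g_{b_0}-g_{a_0}\ge0$ is evaluated at the voltage for $s=0$. By H\"older continuity, that voltage is below $(\theta+E_+)/2$ on a fixed neighborhood of $(T,x)$. Since $r_0$ is small, the change at $(T,x)$ has the sign of $s$ and size at least $c|s|$. We can therefore choose $|s|\le C\eps$ with $\tilde v(T,x)=\theta$.

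Put $w=\tilde v-v$. By Lemma \ref{L2}, $\|w\|_\infty\le C\eps$ and $\|w(t)\|_+\le C(1+t^{-1/2})\eps^{1/2}$. Let $\tilde m$ be \eqref{m} with $(\tilde z,\tilde j)$ in place of $(z,j)$. Then
\[
\tilde m-m=\sum(\tilde z_a-z_a)A'_{ab}(v)(e^{\psi_b-\psi_a}-1)+O(\eps),
\]
so $|\langle\tilde m-m,w\rangle|\le CT^2\eps^{3/2}$. Taylor's formula and \eqref{I1} show that the new action is
\[
\I^v(\tilde z,\tilde j)-\langle\tilde m,w\rangle+O(T\eps^2)
=\I+\langle p,(\tilde z-z)\cdot g(v)\rangle-\int\psi(0)\cdot(\tilde z_0-z(0))-\langle m,w\rangle+O(T^2\eps^{3/2}).
\]
Now apply \eqref{I2} to $w$, whose source is $(\tilde z-z)\cdot g(v)+(\tilde z-z)\cdot(g(\tilde v)-g(v))+O(w^2)$. Since $w(T,x)=0$,
\[
\langle m,w\rangle=\int p(0)w(0)+\langle p,(\tilde z-z)\cdot g(v)\rangle+O(T\eps^{3/2}).
\]
Combining the last two displays proves the lemma.
\end{proof}

\head{Large deviations with an error bound.}
In this part $1\le T\le(\log n)^3$, $M=(\log n)^4$ and $\eps=n^{-5/11}$. The symbol $\lesssim$ hides a factor $C(\log n)^C$.

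The empirical flux $J_{ab}$ of a trajectory is the measure that gives each jump $a\to b$ mass $h$, spread over its compartment. Two fluxes are \emph{close} if they differ by at most $\eps$ on every rectangle $(s,t]\times I$, where $I$ is an arc and $s,t$ lie on the grid $Tn^{-2}\Z$. For a voltage $v$, let $\P^v$ be the law of independent chains with rates $A_{ab}(v(t,x_k))$ and the given initial configurations.

\begin{lemma}[Linearization]\label{L6}
Consider a trajectory and a path from the same lattice state $y$, whose fluxes are close and have mass at most $M$. Let $u$ solve \eqref{lin} with $z'=Z$. Then
\[
\|V-v-u\|_\infty+\Big|\frac1n\log\frac{d\P_y}{d\P^v}-\langle m,u\rangle\Big|\lesssim n^{-6/11}.
\]
\end{lemma}

\begin{proof}
We have $\|Z(t)-z(t)\|_-\le C\eps$, except in the at most $2M/\eps$ grid steps where one of the fluxes has mass above $\eps$. These steps have total length less than $\eps^3$. Let $v+w$ solve \eqref{cable} with density $Z$. Lemma \ref{L2} gives the bound on $V-v-u$, and also $\|w\|_{1/2}\le C\eps$.

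Write $v_k=v(\cdot,x_k)$, and let $\mathcal N^{(k)}_{ab}$ count the jumps of compartment $k$. Girsanov's formula is
\begin{equation}\label{girs}
\log\frac{d\P_y}{d\P^v}=\sum_{k,(a,b)}\Big\{\int\log\frac{A_{ab}(V^{(k)})}{A_{ab}(v_k)}\,d\mathcal N^{(k)}_{ab}-\int Z^{(k)}_a\big(A_{ab}(V^{(k)})-A_{ab}(v_k)\big)\,dt\Big\}.
\end{equation}
After division by $n$, and up to an error $\lesssim h+\eps^2$, this equals
\[
\langle m,w\rangle+\sum\Big\langle J_{ab}-j_{ab},\frac{A'_{ab}(v)}{A_{ab}(v)}\,w\Big\rangle-\sum\big\langle Z_a-z_a,A'_{ab}(v)\,w\big\rangle .
\]
In the two sums, each measure has mass $\lesssim1$ and is $\lesssim\eps$ on grid rectangles. Each test function has $\|\cdot\|_{1/2}$ norm at most $C\eps$. Approximate it by constants on grid rectangles with sides about $l=\eps^{2/5}$. The sums are then $\lesssim\eps(l^{1/2}+\eps l^{-2})=2n^{-6/11}$. Finally replace $w$ by $u$ in the first term.
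\end{proof}

\begin{lemma}[Upper bound]\label{L7}
Let $\mathcal A$ be an event on $[0,T]$ with $\P_y(\mathcal A)\ge e^{-\Lambda n}$. For large $n$ there is a path from $y$ with
\[
n\I\le-\log\P_y(\mathcal A)+n^{0.46}
\]
that stays within distance $o(1)$ of a trajectory in $\mathcal A$. If $V^{(k)}(T)\ge\theta$ on $\mathcal A$, then $v(T,x_k)\ge\theta-n^{-0.54}$.
\end{lemma}

\begin{proof}
The probability of more than $nM$ jumps is at most $e^{-nM}$, so we discard such trajectories. Put $q=\lceil\eps n/(\log n)^2\rceil$. For each edge and each dyadic block of compartments, record the first grid times by which the number of jumps has reached $q,2q,\dots$.

A jump belongs to $O(\log n)$ blocks, so there are $\lesssim1/\eps$ records. Each has polynomially many possible values. The records therefore divide the trajectories into classes, and the logarithm of the number of classes is $\lesssim n^{5/11}$. An arc is a union of $O(\log n)$ blocks and parts of two compartments. Hence trajectories in one class have close fluxes.

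Let $\mathcal A'$ be the most probable intersection of $\mathcal A$ with a class, and put $\Q=\P_y(\cdot\,|\,\mathcal A')$. The means $z=\E_\Q Z$ and $j=\E_\Q J$ define a path, whose flux is close to that of every trajectory in $\mathcal A'$. Since $u$ is linear in $Z-z$, we have $\E_\Q u=0$. Lemma \ref{L6} now gives the claim about $v(T,x_k)$. It also shows that the last term in
\[
-\log\P_y(\mathcal A')=\Ent(\Q|\P_y)=\Ent(\Q|\P^v)-\E_\Q\log\frac{d\P_y}{d\P^v}
\]
has size $\lesssim n^{5/11}$. As $\P^v$ is a product measure, $\Ent(\Q|\P^v)$ is at least the sum of the relative entropies of the marginals. By Lemma \ref{L3}(iii) and \eqref{lip}, that sum is at least $n\I-CM$. This bounds the action.

A bounded action forces the mass of $j$ in each grid step to be $o(1)$. So the path is uniformly near each trajectory in $\mathcal A'$.
\end{proof}

Together with Lemma \ref{L3}(ii), this gives the following principle for fixed $T$.
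\begin{itemize}
\item[(LD)] If $\P_{y_n}(\mathcal A_n)\ge e^{-\Lambda n}$ for infinitely many $n$, then along a subsequence there are trajectories in $\mathcal A_n$ that converge uniformly to a path in $\X_\rho$ with action at most $\Lambda$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound on the probability follows from Lemmas \ref{L7} and \ref{L4}(i).

For the lower bound, take a minimizer for the threshold $\theta+n^{-0.54}$. Its action $\I$ is at most $U+Cn^{-0.54}$. If $\I=0$, put $p=\psi=0$. Let $\Q$ be the law of independent chains with rates $A^\psi(t,x_l)$. By \eqref{psi},
\[
\log\frac{d\Q}{d\P^v}=\sum_lL_l,\qquad L_l=\int_0^Tp(t,x_l)\,Z^{(l)}\cdot g(v(t,x_l))\,dt-\psi(0,x_l)\cdot Z^{(l)}(0).
\]
By Lemma \ref{L4}(iii), the $\Q$-means of $Z(t)$ and $J$ differ from $z(t)$ and $j$ by $\lesssim h$ in $L^1$. Bernstein's inequality and a union bound over rectangles show that the hypotheses of Lemma \ref{L6} hold with $\Q$-probability at least $1-1/n$.

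Consider the planar vector
\[
\Xi=\Big(n\,u(T,x_k),\ \ n\langle m,u\rangle+n\I-\sum_lL_l\Big).
\]
It is a sum of $n$ independent vectors of size $\lesssim1$, by linearity and Lemma \ref{L2}(ii). Its mean is $\lesssim1$ by \eqref{I1}. Put $t=n^{5/11}$. A centered Gaussian vector with the same covariance has norm at most $t/2$ with probability $\gtrsim t^2/n=n^{-1/11}$. Lindeberg's replacement argument for a smooth bump of radius $t$ has error $\lesssim n/t^3=n^{-4/11}$. Hence $\Q(|\Xi|\le2t)\gtrsim n^{-1/11}$.

On the intersection of the two events, Lemma \ref{L6} gives $V^{(k)}(T)\ge\theta$, because $6/11>0.54$. It also gives $\log(d\P_y/d\Q)\ge-n\I-n^{0.46}$. Integrating over this intersection proves the lower bound.
\end{proof}

\head{Exit from the rest state.}
Put $\Gamma(t)=\mathbf b\cdot e^{t\mathbf A_*}g(v_*)$, and let $\star$ denote convolution in time. Assumption \ref{A3} enters through the following implication, proved in Section \ref{ApR}. It holds for both $\|\cdot\|_\infty$ and $\|\cdot\|_+$:
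\begin{equation}\label{res}
w=\G(\Gamma\star w)+f\quad\Longrightarrow\quad\|w(t)\|\le\|f(t)\|+C\int_0^te^{-c(t-s)}\|f(s)\|\,ds .
\end{equation}

\begin{lemma}[Stability]\label{L8}
For a path, put $d(t)=d(y(t),y_*)$. If $d(0)$ and $\I$ are small enough, then
\[
d(t)\le C\Big(e^{-ct}d(0)+\|\bar z-\rho\|_-+\sum\int_0^te^{-c(t-s)}\|j_{ab}-z_aA_{ab}(v)\|_{L^1}\,ds\Big)\le C'\big(d(0)+\I^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Put $w=v-v_*$, $\zeta=z-z_*$ and $f_0=\sum(j_{ab}-z_aA_{ab}(v))(e_b-e_a)$. Then
\[
\partial_t\zeta=\mathbf A_*^T\zeta+\mathbf bw+f_0+f_1,\qquad\partial_tw=D\Delta w-\gamma w+g(v_*)\cdot\zeta+f_2,
\]
where $\|f_1\|_-+\|f_2\|_-\le C\|w\|_+d(t)$. The vectors $\mathbf b,f_0,f_1$ sum to zero over each type, so $e^{t\mathbf A_*^T}$ contracts them exponentially. Solve for $\zeta$, substitute in the equation for $w$, and use \eqref{res} and $\|G_t\|_+\le C\kappa(t)$. This gives
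\[
d(t)\le F(t)+C\int_0^t\kappa(t-s)\|w(s)\|_+\,d(s)\,ds,
\]
where $F$ is the middle expression of the lemma. We take its exponent $c$ smaller than that of $\kappa$, and note that $F(s)\le e^{c(t-s)}F(t)$ for $s\le t$.

By \eqref{lip} and Lemma \ref{L2}(i), $\|w(s)\|_+\le C\min\{1,(1+s^{-1/2})\sup_{[0,s]}d^{1/2}\}$. So while $d$ is small, the integral term is at most $\frac12F(t)\sup(d/F)$, and $d\le2F$. The second inequality follows from Lemma \ref{L3}(i). By continuity, $d$ remains small.
\end{proof}

In particular, $\mathcal B$ is open in $\X_\rho$, and solutions converge to rest uniformly on its compact subsets.

\begin{lemma}[Restarting from rest]\label{L9}
Let $\mathcal K\subset\mathcal B$ be compact and let $\Lambda,\eps>0$. There is an integer $T_1$ with the following property. A path with action $\I\le\Lambda$ that lies in $\mathcal K$ during $[0,T_1]$ visits $B_\eps$ at an integer time in $[0,T_1]$. Moreover, its endpoint is within $\eps$ of the endpoint of a path from $y_*$ with action at most $\I+\eps$.
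\end{lemma}

\begin{proof}
Fix a small $\delta$. Choose an integer $T'$ with $e^{-cT'}\le\delta$, after which all solutions from $\mathcal K$ lie in $B_{\delta/2}$. If $T_1$ is large, some interval $[t_1-2T',t_1]\subset[0,T_1]$ with $t_1$ an integer carries arbitrarily little action. By Lemma \ref{L3}, we may assume that on $[t_1-T',t_1]$ the path lies in $B_\delta$ and $\sum\iint|j_{ab}-z_aA_{ab}(v)|\le\delta$. Mixing of the chain at each $x$ then gives $\|z(t_1)-z_*\|_{L^1}\le C\delta$.

The entries of $z_*$ are positive. So we can write $z(t_1)=(1-\alpha)z_*+\alpha z'$, where $\alpha=\min\{1,C|z(t_1)-z_*|\}$ and $z'$ is a density with medium $\rho$. Mix the stationary path, with weight $1-\alpha$, and a unit-time path from $z_*$ to $z'$, with weight $\alpha$. By convexity and Lemma \ref{L2}(i), this joins $z_*$ to $z(t_1)$ with action $O(\delta)$ and voltage $v_*+O(\delta)$.

Continue with the original densities and fluxes. The voltage error is at most $C\delta e^{-c(t-t_1)}$, so the remaining action changes by at most $C\delta(1+\Lambda)$.
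\end{proof}

Let $\Lambda<\Lambda'<\We$. Take an open neighborhood $O$ of $\mathcal K_{\Lambda'}$ in $\X$ with $\overline O\cap\X_\rho\subset\mathcal B$. Lemma \ref{L9} and the Lipschitz continuity of $W$ give, for each small $\eps$, an integer $T_1$ with this property:
\begin{itemize}
\item[$(*)$] A path in $\X_\rho$ with action at most $\Lambda$ that lies in $\overline O$ during $[0,T_1]$ visits $B_\eps$ at an integer time in $[0,T_1]$, and lies in $O$ from time $T_1$ on. If it reaches the threshold at a time $t\ge T_1$, its action is at least $W-C\eps$.
\end{itemize}

\begin{lemma}[Exit estimates]\label{L10}
The following hold uniformly over lattice initial states $y\in B_r$.
\begin{itemize}
\item[(i)] There are $c_0,T_2>0$ such that, with probability $1-o(1)$, we have $V\le(v_*+\theta)/2$ on $[0,e^{c_0n}]$ and $Y\in B_{r/2}$ on $[T_2,e^{c_0n}]$. The same holds for any $B_\delta$ in place of $B_{r/2}$, with constants depending on $\delta$.
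\item[(ii)] Let $t_n\to\infty$ with $\limsup n^{-1}\log t_n<\We$. Then $R(t_n)/t_n\to1$ in probability. There is $T_3$ such that, with probability $1-o(1)$, each subinterval of $[0,t_n]$ of length $T_3$ contains an integer time at which $Y\in B_r$. If also $\limsup n^{-1}\log t_n<W$, then $\P_y(\tau_1\le t_n)\to0$.
\item[(iii)] $U(y,T,x)\le W+o(1)$ as $\min(n,T)\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use Lemma \ref{L8} and (LD). For large $T_2$ and small $c_0$, outside an event of probability $e^{-2c_0n}$, the process lies in $B_{Cr}$ on $[0,2T_2]$ and in $B_{r/2}$ on $[T_2,2T_2]$. Iterate with the Markov property. The argument for $B_\delta$ is identical.

(ii) Choose $\Lambda<\We$ above the given upper limit, and choose it below $W$ for the last claim. By (i), with probability $1-o(1)$ the process lies in $O$ on $[T',T'+T_1]$, for a fixed integer $T'$.

Consider the event that it lies in $O$ on $[i,i+T_1]$, but either misses $B_r$ at all integer times there or leaves $O$ in the next unit of time. By $(*)$ and (LD), this has probability at most $e^{-\Lambda n}$. If $\Lambda<W-C\eps$, the same bound holds for lying in $O$ and then reaching the threshold in the next unit of time. Sum over integers $i\le t_n$. This proves the last two claims, and shows that $Y\in O$ on $[T',t_n]$ with probability $1-o(1)$.

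Finally, (LD) gives $\sup_s\P_y(Y_s\in O,\ Y_{s+T}\notin B_{r/2})\to0$ for a large fixed $T$. Integrating over $s$ proves that $R(t_n)/t_n\to1$.

(iii) Fix $T'$ with $U(y_*,T',x)\le W+\eps$. Follow the PDE from $y$ until time $T-T'$. By Lemma \ref{L8}, the state is then within $o(1)$ of $y_*$. Apply Lemma \ref{L5} to a minimizer for $U(y_*,T',x)$.
\end{proof}

\head{Loss of memory.}
Drive each edge in each compartment by a unit Poisson measure of \emph{marks} on $\R_+\times[0,\max A_{ab}]$. A mark on $(a,b)$ causes a jump if the configuration is $a$ and its height is at most $A_{ab}(V^{(k)})$.

In each $S_\sigma$ choose a spanning tree directed toward a root, and list its edges from the leaves inward. A compartment is \emph{reset} in a unit interval if its marks there are exactly this list, in order, with heights below the smallest rate on an edge. It then ends at the root, whatever its initial configuration and voltage. Resets in different compartments or disjoint intervals are independent, and each has probability at least $c$.

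We first show that the voltage does not graze the threshold. Put $\eta=e^{-n^3}$ and $V^*(t)=\max_{s\le t}\max_kV^{(k)}(s)$.

\begin{lemma}\label{L11}
Fix $C_1$. Uniformly over lattice initial states in $B_r$, with probability $1-o(1)$ we have $|V^*(t)-\theta|>\eta$ for all $t\in e^{-3n}\mathbb N$ with $t\le e^{C_1n}$.
\end{lemma}

\begin{proof}
Let $I=[n+1,n+1+e^{-3n}]$. Call a trajectory \emph{bad} if $V\le\theta+\eta$ up to the end of $I$, and $V$ reaches $\theta-\eta$ during $I$. By Lemma \ref{L10}(i), the Markov property and a union bound, it suffices to show that a bad trajectory has probability at most $Ce^{-cn^2}$ from every lattice state.

A reset to $a_0$ followed by a low mark on $(a_0,b_0)$ forces a jump along that edge. So the probability of no such jump in $[0,n]$ is at most $e^{-cn^2}$.

Now fix the ordered list of all $N$ jumps, and all their times except that of one jump along $(a_0,b_0)$ in $[0,n]$. Suppose two values $s<s'$ of this time both give bad trajectories. The difference of their voltages solves a linear lattice equation with bounded potential. Its source is at least $c$ in one compartment during $[s,s']$, and zero elsewhere. Thus the difference is at least $(s'-s)e^{-Cn}$ in all compartments throughout $I$. Hence $s'-s\le2\eta e^{Cn}$.

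For a given list, the density of the jump times is at most $C^N$. The remaining probability is therefore at most
\[
2\eta e^{Cn}\sum_{N\ge1}N(Cn)^N\frac{(n+2)^{N-1}}{(N-1)!}\le\eta e^{Cn^2}.\qedhere
\]
\end{proof}

Under a common driving noise, one disagreement between two copies may produce several more, even though the rest state is stable. We avoid this difficulty by making exponentially many attempts to couple, each with a small chance of success.

\begin{lemma}[Coupling]\label{L12}
Copies started from any two lattice states in $B_r$ can be coupled so that, with probability $1-o(1)$ uniformly in these states,
\[
|R(\tau_1)-R'(\tau_1')|\le2e^{c_0n/2}\qquad\text{and}\qquad X_1=X_1'.
\]
\end{lemma}

\begin{proof}
Use two independent families of marks. \emph{Common} marks drive both copies at the rate $\min\{A_{ab}(V^{(k)}),A_{ab}(V'^{(k)})\}$. \emph{Extra} marks drive the copy with the larger rate, at the difference of the two rates. Resets refer to common marks. A new disagreement requires an extra mark of height at most $C\|V-V'\|_\infty$.

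Fix a small $\eps$. Choose $T$ large and then $\delta\le\eps$ so small that $C(e^{-cT}+\delta T)<\eps$. An attempt starts with both copies in $B_r$ and has two stages.

In the first stage, wait a fixed long time and then $T$ more units. By Lemma \ref{L10}(i), with probability $1-o(1)$ both copies lie in $B_\delta$ during these last $T$ units. By the law of large numbers, all but $\eps n$ compartments are reset in that period and receive no extra mark of height below $C\delta$. So with probability $1-o(1)$ at most $\eps n$ disagreements remain.

The second stage lasts $n^4$ units; measure $t$ from its start. Require that each disagreeing compartment is reset in the first unit. Require also that no extra mark has height below $C_2\eps e^{-ct}$, where $C_2$ is large. This has conditional probability at least $c^{\eps n}e^{-C\eps n}$.

As long as no extra mark has acted, the difference of the currents is supported on at most $\eps n$ compartments, and on none after time one. Then \eqref{contr} and the upper bound on the lattice heat kernel give $\|V-V'\|_\infty\le C\eps e^{-ct}$. By induction over the marks, no extra mark acts. The stage ends with $Z=Z'$ and $\|V-V'\|_\infty\le Ce^{-cn^4}$. With probability $1-o(1)$ no extra mark ever acts again.

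For small $\eps$, an attempt succeeds with probability at least $e^{-c_0n/4}$. By Lemma \ref{L10}(i) we may repeat attempts until time $e^{c_0n/2}$, with both voltages well below threshold. So with probability $1-o(1)$ one of them succeeds. From then on $\|V-V'\|_\infty\le\eta$, and the difference decays exponentially. Since $\chi$ is Lipschitz, $|R-R'|\le e^{c_0n/2}+1$ at all times.

By Theorem \ref{T1} and Lemma \ref{L4}(i), $\tau_1\le e^{Cn}$ with probability $1-o(1)$. By Lemma \ref{L11}, the two copies then fire in the same interval of length $e^{-3n}$. As $|\dot V^{(k)}|\le Cn^2$, their voltages at firing differ by at most $Cn^2e^{-3n}$. So the rules that select $X_1$ and $X_1'$ differ by $o(1)$ in total variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first check that all $\tau_i$ are finite for large $n$. From any lattice state, the threshold is reached in time $T_0$ with probability at least $e^{-Cn}$. Under $\P^{v_*}$, the law of large numbers and Lemma \ref{L2} show that, with probability at least $1/2$, the state enters $B_r$ in a fixed time after $O(n)$ jumps. By \eqref{girs}, this has probability at least $e^{-Cn}$ under $\P_y$. Hence both events recur.

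Put $R_1=R(\tau_1)$. At the stopping time $\inf\{t:R(t)>s\}$ the process lies in $B_r$, and this time precedes $\tau_1$ exactly when $R_1>s$. We use the strong Markov property at these times.

Let $\beta_n$ be a median of $R_1$. By Lemma \ref{L10}(i), $\beta_n\ge e^{c_0n}/2$. By Lemma \ref{L12}, $\P_y(R_1>2\beta_n)\le2/3$ for all lattice states $y\in B_r$. So $R_1/\beta_n$ has uniformly exponential tails, and $\lambda_n\beta_n$ is bounded above and below.

Let $(\mathcal R,X)$ be a subsequential limit in law of $(\lambda_nR_1,X_1)$. Then $\E\mathcal R=1$. By Lemma \ref{L12}, the convergence holds uniformly over initial states in $B_r$. Hence, for continuous $f$ and for continuity points $s,t,s+t$,
\[
\E\big[f(X);\,\mathcal R>s+t\big]=\P(\mathcal R>s)\,\E\big[f(X);\,\mathcal R>t\big].
\]
Taking $f=1$ shows that $\mathcal R$ is exponential with mean one. Letting $t\downarrow0$ shows that $X$ is independent of $\mathcal R$.

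The resting clock is stopped between $\tau_i$ and the next return to $B_r$. By the strong Markov property at these returns, the successive gaps and sites converge to independent copies of $(\mathcal R,X)$. This is the Poisson limit. For a periodic arrangement, Lemma \ref{L12} shows that rotation by any multiple of the period changes $\nu_n$ by $o(1)$ in total variation. So every limit $\nu$ is rotation invariant. This proves (i).

Lemma \ref{L10}(ii) gives $\liminf n^{-1}\log\E R_1\ge\min(W,\We)$. Since $R_1\le\tau_1$, restarting after every $T$ units of resting time gives, for each $k$,
\begin{equation}\label{ratelow}
\lambda_n\ge T^{-1}\inf_{y\in B_r}\P_y\big(V^{(k)}(T)\ge\theta\big).
\end{equation}
Take $T=(\log n)^2$ and use Theorem \ref{T1} and Lemma \ref{L10}(iii). This proves (ii).

Under \eqref{E}, Lemma \ref{L10}(ii) applies to $t_n=s/\lambda_n$ for every fixed $s$. It gives $\lambda_n\sup_{t\le t_n}(t-R(t))\to0$ in probability, which proves (iii).
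\end{proof}

\head{Dependence on the arrangement.}
From now on \eqref{E} holds. For an extremal, put $N(t)=\|p(t)\|_++\|\nabla\psi(t)\|_+$.

\begin{lemma}[Exponential tails]\label{L13}
If $r$ is small, every extremal from $B_r$ on $[0,T]$, $T\ge T_0$, with action at most $W+r$ satisfies
\[
\int_1^Te^{c(T-t)}N(t)\,dt\le C,\qquad d(y(t),y_*)\le C\big(e^{-ct}+e^{-c(T-t)}+\|\bar z-\rho\|_-\big).
\]
\end{lemma}

\begin{proof}
Take $\Lambda\in(W,\We)$, and take $O$, $\eps$ and $T_1$ as in $(*)$. We claim that for small $r$ the extremal stays in $O$. Otherwise take counterexamples with $r\to0$, stopped on leaving $O$. If their durations have a bounded subsequence, a limit is a path from $y_*$ with action at most $W$ that ends outside $O$. This is impossible. If the durations tend to infinity, a limit of the last $T_1$ units contradicts $(*)$.

By $(*)$ and compactness again, for small $r$ and $T\ge T_1$ the last $T_1$ units carry action at least $W-C\eps$. So the action before time $T-T_1$ is at most $C\eps+r$. Put $\zeta=z-z_*$ and
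\[
\omega(t)=\|v(t)-v_*\|_++\|\zeta(t)\|_-+\|\nabla\psi(t)\|_\infty .
\]
This function is bounded. By Lemmas \ref{L8}, \ref{L2}(i) and \ref{L4}(iii), we can make it as small as we wish on $[1,T-T']$, by choosing $\eps$ and $r$ small and a constant $T'$ large.

Write \eqref{p} and \eqref{psi} as
\[
-\partial_tp=D\Delta p-\gamma p+\mathbf b\cdot\psi+f_3,\qquad-\partial_t\psi=\mathbf A_*\psi+p\,g(v_*)+f_4 .
\]
Since $m=\sum z_aA'_{ab}(v)(e^{\psi_b-\psi_a}-1)$, we have
\[
\|f_3\|_-\le C\omega N,\qquad\|f_3\|_\infty\le CN,\qquad\|f_4\|_+\le C\omega N .
\]
Put $\kappa_1(t)=t^{-3/4}e^{-ct}$. By \eqref{heat2}, $\|G_s*f_3\|_+\le C\kappa_1(s)\,\omega^{1/2}N$. Solving for $\psi$ and substituting gives the equation in \eqref{res} for $p$, with time reversed. Also, $e^{t\mathbf A_*}$ contracts differences along edges exponentially. Hence
\[
N(t)\le C\kappa_1(T-t)+C\int_t^T\kappa_1(s-t)\,\omega(s)^{1/2}N(s)\,ds .
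\]
Multiply by $e^{c'(T-t)}$, with $c'<c$, and integrate over $[1,T]$. The contribution of $s\le T-T'$ is absorbed on the left. The remainder is bounded by Lemma \ref{L4}(iii). This proves the first bound.

For $t\le T-T_1$, the second bound follows from Lemma \ref{L8} and $|j_{ab}-z_aA_{ab}(v)|\le C|\nabla\psi|$. For later $t$ it is trivial.
\end{proof}

By \eqref{psi}, $\|\partial_t\psi\|_+\le CN$. So for these extremals
\begin{equation}\label{cauchy}
\|\psi(t)\|_+\le C,\qquad\|\psi(s)-\psi(t)\|_+\le Ce^{-c(T-t)}\qquad(1\le s\le t\le T).
\end{equation}
The lemma applies to long final pieces of any instanton. Hence the sensitivity profiles exist as limits in $\|\cdot\|_+$, depend on $a$ only through its type, and are uniformly bounded in that norm.

\begin{lemma}[Instantons]\label{L14}\leavevmode
\begin{itemize}
\item[(i)] Consider a sequence of extremals as in Lemma \ref{L13}, with $T\to\infty$, media tending to $\rho$, actions at most $W+o(1)$, and sites tending to $x$. Choose times $t\ge1$ with $T-t\to\infty$. Along a subsequence, $\psi_a(t)\to\phi_\sigma(\cdot-x)$ uniformly for $a\in S_\sigma$, with $\phi\in\Phi$. The set $\Phi$ is nonempty and compact in the uniform norm.
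\item[(ii)] For $\sigma,\sigma'$ as in Theorem \ref{T3}(iii) and $\phi\in\Phi$, the function $\phi_\sigma-\phi_{\sigma'}$ is $C^1$ on $\Sc\setminus\{0\}$ and is not differentiable at $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Shift the final time to $0$ and rotate the sites to $0$. By Lemma \ref{L3}(ii), a subsequence of the paths converges on bounded intervals, and we may assume that $\mu$ converges. Write
\begin{equation}\label{split}
p(t)=\mu G_{-t}+p_1(t),\qquad p_1(t)=\int_t^0G_{s-t}*\big((z\cdot g'(v)+\gamma)p+m\big)(s)\,ds .
\end{equation}
The source is bounded in $L^1(\Sc)$, so $\|p_1\|_{1/2}\le C$ by \eqref{heat1}. Thus along a further subsequence $p$ converges in $L^1_{\rm loc}((-\infty,0];L^\infty(\Sc))$, and $\psi$ converges locally uniformly by \eqref{FK}.

Equations \eqref{m}--\eqref{psi} and $j_{ab}=z_aA_{ab}^\psi$ are linear in $(z,j)$, so they pass to the limit. The limit tends to $y_*$ at $-\infty$ by Lemma \ref{L13}. Its action is at most $W$, and at least $W$ by $(*)$. In particular $\mu>0$, and the limit is an instanton. The convergence of $\psi(t)$ follows from \eqref{cauchy}.

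Applying this to minimizers from $y_*$ shows that $\Phi$ is nonempty. Applying it to final pieces of instantons shows that $\Phi$ is compact.

(ii) The rates $A^\psi$ of an instanton are continuous, and bounded above and below on edges. So its density $z$ is continuous and positive. Since $\partial_tz=(\mathbf A^\psi)^Tz$, equation \eqref{psix} gives
\[
\rho_\sigma\,\phi_\sigma'(x)=\int_{-\infty}^0\sum_{a\in S_\sigma}z_a(t,x)f_a(t,x)\,dt .
\]
Insert \eqref{split}. By Lemma \ref{L13}, both $N(t)$ and $\|\partial_xp_1(t)\|_\infty$ are integrable on $(-\infty,0)$. The functions $\partial_xp_1$ and $\partial_xv$ are continuous in $x$. So every term is continuous in $x$, except possibly
\[
\mu\int_0^\infty\partial_xG_t(x)\sum_{a\in S_\sigma}(z_ag_a(v))(-t,x)\,dt .
\]
This term is continuous for $x\ne0$. As $x\to0^\pm$, the measures $\partial_xG_t(x)\,dt$ have bounded mass and converge to $\mp\delta_0/(2D)$. Therefore
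\[
\phi_\sigma'(0^+)-\phi_\sigma'(0^-)=-\frac\mu D\sum_{a\in S_\sigma}\frac{z_a(0,0)}{\rho_\sigma}\,g_a(\theta).
\]
The sum is an average with positive weights. By hypothesis it is strictly larger for $\sigma$ than for $\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\xi_n=\sqrt n(\rho^n-\rho)$. In cases (ii) and (iii), Donsker's theorem and Skorokhod's representation let us assume that the primitives of $\xi_n$ converge uniformly to that of $\xi$, almost surely. Fix such a realization. Then Assumption \ref{A2} holds.

Integration by parts shows that $\xi_n(\phi):=\int\xi_n\cdot\phi$ converges to $\xi(\phi)$, uniformly on sets bounded in $\|\cdot\|_+$. On such sets $\xi$ is continuous for uniform convergence, as one sees by smoothing its primitive. Thus $H$ is continuous and $H_n\to H$ uniformly.

\emph{Step 1: the action.} Put $T_n=(\log n)^2$. We claim that
\begin{equation}\label{exp}
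U(y,T,x)=W-n^{-1/2}H(x)+o(n^{-1/2})
\end{equation}
uniformly over lattice states $y\in B_r$, $T\in[2T_n,3T_n]$ and $x\in\Sc$.

A minimizer has positive action by Lemma \ref{L8}. By Lemmas \ref{L4} and \ref{L10}(iii), Lemma \ref{L13} applies to it. Choose $t_0\in[T-T_n,T-T_n+1]$ with $N(t_0)\le Ce^{-cT_n}$. Then $d(y(t_0),y_*)\le Cn^{-1/2}$. Apply Lemma \ref{L5} to the piece on $[t_0,T]$, with $\tilde y=y_*$. Since $p(t_0)$ and $\nabla\psi(t_0)$ are negligible, this gives
\begin{equation}\label{one}
W\le U(y,T,x)+\sum_\sigma\int\psi_{a^+_\sigma}(t_0)\,(\rho^n_\sigma-\rho_\sigma)+O(n^{-0.7}).
\end{equation}
Along any sequence of choices of $(y,T,x)$, Lemma \ref{L14}(i) and \eqref{cauchy} show that the sum is at most $n^{-1/2}(H(x)+o(1))$.

Conversely, take an instanton at $x$ with profile $\phi(\cdot-x)$. Choose $t_1\in[T_n,T_n+1]$ with $N(-t_1)\le Ce^{-cT_n}$. Follow the PDE from $y$ until time $T-t_1$. By Lemma \ref{L8}, the state reached is within $Cn^{-1/2}$ of $y_*$. Apply Lemma \ref{L5} to the instanton on $[-t_1,0]$, with this state as $\tilde y$. Then
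\begin{equation}\label{two}
U(y,T,x)\le W-n^{-1/2}\xi_n(\phi(\cdot-x))+O(n^{-0.7}).
\end{equation}
Optimizing over $\phi$ proves \eqref{exp}. In case (i), the same inequalities \eqref{one} and \eqref{two} give $U(y,T,x)=W+O(n^{-0.7})$.

\emph{Step 2: the firing rate.} For a closed set $I\subset\Sc$, let $\pi_n(I)$ be the supremum of $\P_y(V^{(k)}(T)\ge\theta-h)$ over lattice states $y\in B_r$, sites $x_k\in I$ and $T\in[2T_n,3T_n]$. By Theorem \ref{T1}, Lemma \ref{L4}(i) and \eqref{exp},
\begin{equation}\label{pi}
\log\pi_n(I)\le-nW+\sqrt n\max_IH+o(\sqrt n).
\end{equation}

Fix $s>0$, and suppose $\tau_1\le s/\lambda_n$ and $X_1=x_k$. At the first multiple $t$ of $n^{-4}$ after $\tau_1$, we have $V^{(k)}(t)\ge\theta-h$. By Lemma \ref{L10}(i) and (ii), outside an event of probability $o(1)$, the process lay in $B_r$ at an integer time in $[t-3T_n,t-2T_n]$. A union bound and the Markov property give
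\begin{equation}\label{union}
\P(\tau_1\le s/\lambda_n,\ X_1\in I)\le o(1)+s\,n^6\,\pi_n(I)/\lambda_n .
\end{equation}
For $I=\Sc$, the left side tends to $1-e^{-s}$ by Theorem \ref{T2}. Hence $\lambda_n\le Cn^6\pi_n(\Sc)$. The matching lower bound follows from \eqref{ratelow}, Theorem \ref{T1} and \eqref{exp}. This proves (ii). With the last sentence of Step 1 in place of \eqref{exp}, it also proves (i).

\emph{Step 3: the firing site.} We use Lemma 2.6 of Kim and Pollard (1990). It states that a Gaussian process with continuous paths on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, almost surely has at most one maximizer.

Apply it to $\xi$ on the compact set of centered profiles
\[
\Big(\phi_\sigma(\cdot-x)-\sum_{\sigma''}\rho_{\sigma''}\phi_{\sigma''}(\cdot-x)\Big)_\sigma,\qquad\phi\in\Phi,\quad x\in\Sc .
\]
Centering does not change the value of $\xi$. If $f\ne0$ is the difference of two centered profiles, then $\xi(f)$ has variance $\sum_\sigma\rho_\sigma\int f_\sigma^2>0$. So the maximizing centered profile is unique. By Lemma \ref{L14}(ii), it determines $x$. Hence $H$ has a unique maximizer $X_*$.

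The point $X_*$ is uniform by rotation invariance. Also $\E H(X_*)>0$, because $H(X_*)$ dominates the maximum of two distinct centered Gaussian variables.

If a closed set $I$ omits $X_*$, then \eqref{pi} and part (ii) give $n^6\pi_n(I)/\lambda_n\to0$. By \eqref{union}, $\limsup\nu_n(I)\le e^{-s}$ for every $s$. Thus $\nu_n\to\delta_{X_*}$. Finally $x_n^*\to X_*$, since $H_n\to H$ uniformly.
\end{proof}

\section{Conclusion}

Spontaneous action potentials in the compartmental model are asymptotically Poisson. Their spatial distribution is not determined by the limiting PDE. A periodic axon and a randomly arranged axon with the same channel densities have the same limit on bounded time intervals. Under \eqref{E}, the first fires uniformly along its length, while the second fires from one fixed site.

The results have several limitations. An action potential is identified with a threshold crossing, and we do not prove that each crossing propagates. Austin posed his conjecture for point channels on an interval, whereas we treat compartments on a ring. For the classical Hodgkin--Huxley parameters we have not verified Assumption \ref{A3}, nor determined which thresholds satisfy \eqref{E}. Both hypotheses are verified in Example \ref{Ex3}.

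Condition \eqref{E} can fail when the threshold lies beyond an unstable solution, such as the critical nucleus of a bistable axon. Theorem \ref{T1} and parts (i) and (ii) of Theorem \ref{T2} still apply there. We expect the nucleus itself to localize, but have not proved it.

\section{Appendix}

\subsection{Appendix: Invariance of \eqref{lip} and proof of Lemma \ref{L2}}\label{ApV}

The maximum principle keeps the voltage in $K$. On the strip $0\le s=x'-x\le1$, the function $v(x')-v(x)$ vanishes on the boundary and solves a heat equation with source at most $2\max|g_a|$. The function $C_0s(1-s)$ is a supersolution, so \eqref{lip} is preserved. Second differences are exact on quadratics, so the same proof works on the lattice. Linear interpolation preserves the inequality because $s(1-s)$ is concave.

The explicit heat kernel satisfies
\[
\|G_t\|_+\le Ct^{-1/2}e^{-ct},\qquad\|\partial_xG_t\|_++\|\partial_tG_t\|_{L^1}\le Ct^{-1}e^{-ct},\qquad\|\partial_tG_t\|_+\le Ct^{-3/2}e^{-ct}.
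\]
Integrating the resulting bounds on increments gives
\begin{equation}\label{heat1}
\|\G f\|_{1/2}\le C\sup_t\|f(t)\|_- .
\end{equation}
They also show that $\G$ maps bounded functions to H\"older functions of exponent $3/4$. Taking the geometric mean of two bounds gives
\begin{equation}\label{heat2}
\|G_t*f\|_+\le Ct^{-3/4}e^{-ct}\,\|f\|_-^{1/2}\|f\|_\infty^{1/2}.
\end{equation}
If $f$ is bounded and supported on a set of times of measure $\eps^3$, then $\|\G f\|_\infty\le C\eps^3$ and $\|\G f(t)\|_+\le C\eps^{3/2}$. By interpolation, $\|\G f\|_{1/2}\le C\eps$. So the exceptional times do not affect the estimates below.

Suppose $\partial_tw=D\Delta w+qw+f$ with $q$ dissipative. Then $w-\G f$ solves the same equation with source $(q+\gamma)\G f$. By \eqref{contr},
\begin{equation}\label{linb}
\|w(t)\|_\infty\le Ce^{-ct}\|w(0)\|_\infty+C\|\G f\|_\infty .
\end{equation}
Moreover $w=G_t*w(0)+\G(f+(q+\gamma)w)$.

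Both $w=v'-v$ and $u$ solve such equations with $f=(z'-z)\cdot g(v)$, and $\|f\|_-\le C\eps$ by \eqref{lip}. Now \eqref{heat1}--\eqref{linb} give (i) and the bounds on $\|u\|_\infty$ and $\|w\|_{1/2}$. The bound on $\|v\|_{1/2}$ follows from Duhamel's formula and \eqref{lip}.

When $w(0)=0$, the source for $w-u$ is $(z'-z)\cdot(g(v')-g(v))+O(w^2)$. The factor $g(v')-g(v)$ has H\"older norm $O(\eps)$. Approximating it by constants on arcs of length $l=\eps^{2/3}$ bounds the $\|\cdot\|_-$ norm of the source by $C\eps(l^{1/2}+\eps/l)\le C\eps^{4/3}$. This completes (ii).

For (iii), let $V^s$ be the step function with values $V^{(k)}$. Let $\hat V$ be its convolution with the hat function of mass one on $[-h,h]$. Then $\Delta\hat V$ is exactly the discrete Laplacian of $V^s$. Put $\tilde v=e^{h^2D\Delta}V^s$. By \eqref{lip}, both $\hat V$ and $\tilde v$ are within $Ch$ of $V^s$. We have $\partial_t\tilde v=D\Delta\tilde v+Z\cdot g(\tilde v)+f$, with
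\[
f=D\Delta e^{h^2D\Delta}(\hat V-V^s)+\Big[e^{h^2D\Delta}\big(Z\cdot g(V^s)\big)-Z\cdot g(\tilde v)\Big].
\]
The bracket has $\|\cdot\|_-$ norm $O(h)$. The first term contributes at most $Ch\int_0^\infty e^{-ct}(t+h^2)^{-1}dt\le Ch\log n$ to $\|\G f\|_\infty$. Apply \eqref{linb} to the difference between $\tilde v$ and the solution of \eqref{cable}. \qed

\subsection{Appendix: Proof of \eqref{res}}\label{ApR}

Since $\mathbf b$ sums to zero over each type, $|\Gamma(t)|\le Ce^{-ct}$. On the $k$-th Fourier mode, the operator $w\mapsto\G(\Gamma\star w)$ is convolution in time with a kernel bounded by $Ce^{-ct}/(1+k^2)$. For large $|k|$, its Neumann series gives a resolvent kernel bounded by $Ce^{-ct/2}/(1+k^2)$.

For each of the finitely many remaining $k$, the resolvent kernel is $\Gamma\star w_k$, where $w_k$ is the first component of the solution of \eqref{modes} with data $(1,0)$. It decays exponentially by Assumption \ref{A3}.

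Summing over $k$, we find that $w-f$ is the space-time convolution of $f$ with a kernel bounded by $Ce^{-ct}$. Both norms are translation invariant, so \eqref{res} follows. \qed

\subsection{Appendix: Proof of Lemma \ref{L1}}

Lemma \ref{L4} gives $W<\infty$, and Lemma \ref{L8} gives $W>0$ and $\We>0$. The function $W$ is Lipschitz in $\theta$ and vanishes at $\theta=v_*$, while $\We$ does not depend on $\theta$. So \eqref{E} holds for $\theta$ near $v_*$.

Suppose the threshold is all-or-none but $W\ge\We$. Each solution from the compact set $\X_\rho\setminus\mathcal B$ exceeds $\theta$. By compactness, they all exceed some $\theta'>\theta$. For each $\Lambda>W$, the set $\mathcal K_\Lambda$ meets $\X_\rho\setminus\mathcal B$. Hence there are paths from $y_*$ that reach $\theta'$, with actions tending to $W$.

Extend these paths by rest in the past and by the PDE in the future. Shift time so that they first reach $\theta$ at time $0$. Their actions after time $0$ tend to zero. A subsequence converges to a path on $\R$ with action at most $W$, which has $v\le\theta$ for $t\le0$ and solves the PDE for $t\ge0$.

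This limit has $v(t_1,x)>\theta$ for some $t_1>0$ and some $x$. Otherwise it would converge to rest, and by Lemma \ref{L8} the approximating paths could not reach $\theta'$.

Its time shifts toward $-\infty$ have a subsequence converging to a solution of the PDE with $v\le\theta$, and that solution tends to rest. So the path comes arbitrarily close to $y_*$ at arbitrarily negative times. By Lemma \ref{L8}, it tends to $y_*$ as $t\to-\infty$.

By Lemma \ref{L9}, every path that tends to $y_*$ at $-\infty$ and reaches $\theta$ has action at least $W$. Our path therefore has action exactly $W$ on $(-\infty,t_1]$, and its restriction to $[-T,t_1]$ is a minimizer for $U(y(-T),T+t_1,x)$. For large $T$ this restriction has positive action. Lemma \ref{L4}(ii) then gives $v(t_1,x)=\theta$, a contradiction. \qed

\end{document}
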